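\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Barrier Construction of an Ancient Stack of Two Pancakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mramor and Yudowitz that, for $n\geq3$, a slab in $\R^{n+1}$ contains a closed, embedded, non-convex ancient mean curvature flow shaped like two pancakes joined by a neck. The proof uses three explicit barriers, and needs neither weak solutions nor a continuity argument.
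\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A solution of mean curvature flow (MCF) is called ancient if it is defined on a time interval unbounded below. The basic compact examples lying in a slab are the convex, rotationally symmetric ``ancient pancakes'' of Bourni, Langford and Tinaglia \cite{BLT}; see also Wang \cite{Wang}. Mramor and Yudowitz \cite[Theorem 1.1]{MY} showed that a slab also contains non-convex examples, which resemble two parallel pancakes connected by a neck. The purpose of this article is to give a simpler proof of their result:

\begin{thm}[Mramor--Yudowitz]\label{mainthm}
Let $n\geq3$. There is a smooth ancient MCF $M^n_t\subset\R^{n+1}$, $t\in(-\infty,0]$, such that for every $t\leq0$:
\begin{enumerate}
\item $M_t$ is closed and lies in a slab which does not depend on $t$.
\item $M_t$ is embedded, invariant under $O(n)\times O(1)$, and not convex.
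\item The profile curve of $M_t$ is a graph over the axis of rotation with exactly two local maxima and one local minimum.
\end{enumerate}
\end{thm}

As in \cite{MY}, the solution is a limit of ``old-but-not-ancient'' flows, a scheme also used in \cite{AY,BLT,BLM,MP}. There are two things to control. The neck must neither pinch nor open up, and at each fixed time the rims of the pancakes must stay at bounded distance from the axis as we pass to the limit. In \cite{MY} the initial neck is selected by a continuity argument, which involves flowing through singularities. The limit is then taken as a Brakke flow, and is shown to be compact and smooth by counting intersections with ancient pancakes and catenoids. We know of no other proof.

We instead make the pancakes very thin compared with the neck, and start the flow just inside the region bounded by a catenoid and two hyperplanes. That region keeps the neck from opening. Disturbances of a catenoid or a hyperplane can be confined behind a front which moves towards the axis at a speed $\Lambda=\Lambda(n)$, while the rim of a thin enough pancake moves at least this fast. So if the rim is at distance $\ell$ from the axis at some time, then the flow is still close to the catenoid and the hyperplanes out to distance $\ell-O(1)$. This one estimate, Lemma \ref{sheets}, addresses both issues. It holds the neck open, and it places a ball of definite size just behind the rim, which limits how fast the rim can move. All the flows involved are smooth, and the ancient pancakes themselves are never used.

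The picture of pancakes joined along a catenoid is the ansatz proposed in \cite{MY}. Noncompact ancient flows emerging from the catenoid were constructed by Mramor and Payne \cite{MP}, and barriers near a minimal hypersurface are used to build ancient free boundary flows in \cite{BF}. Our barriers are of familiar types: the first is a crude substitute for the grim reaper, the second is modeled on the Angenent oval $\cos x=e^t\cosh r$, and the third is a sphere. What we add is the choice of scales, together with the device of anchoring the second barrier at the actual position of the rim at the later time. The hypothesis $n\geq3$ is needed only so that the catenoid lies in a slab.

\section{Preliminaries}\label{prelims}

We write points of $\R^{n+1}$ as $X=(x,y)\in\R\times\R^n$ and set $r=|y|$. Along a flow $M_t$, the outward unit normal is $\nu$ and the second fundamental form is $A$. The operators $\nabla,\Delta$ are those of $M_t$, while $D$ is the ambient derivative. For a smooth ambient function $g(X,t)$ and a constant vector $\omega$ we have
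\begin{equation}\label{evol}
\heat g=g_t-\tr_{TM_t}D^2g,\qquad \heat\langle\nu,\omega\rangle=|A|^2\langle\nu,\omega\rangle .
\end{equation}
We use freely the avoidance principle, and the fact that the flow of a closed hypersurface exists on a finite maximal time interval, on which $|A|$ is unbounded; see \cite{Man}.

\subsection{Interior estimates}
Curvature bounds will come from the following theorem of Ecker and Huisken.

\begin{thm}[{\cite[Theorems 3.1 and 3.4]{EH}}]\label{EHthm}
Let $N_t$, $t\in[0,\sigma]$, be a smooth MCF, properly embedded in the ball $B(p,1/4)$, with $p\in N_\sigma$. Suppose each $N_t$ is a graph in the direction of a fixed unit vector $\omega$, and that $\langle\nu,\omega\rangle\geq c>0$. Then $|\nabla^kA|(p,\sigma)\leq C(n,k,c,\sigma)$ for all $k\geq0$.
\end{thm}

To check its hypothesis we use Korevaar's method for gradient estimates \cite{Kor} (see \cite{EH,CM} for the parabolic case), in the following form.

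\begin{lem}\label{gradient}
Let $M_t$, $t\in[0,\sigma]$, be a smooth MCF, and let $Q$ be a compact subset of its spacetime track on which $w=\langle\nu,\omega\rangle\geq0$. Let $b>0$, and let $z$ be a smooth function such that, on $Q$:
\begin{enumerate}
\item $z\leq0$ at $t=0$ and on the boundary of $Q$ relative to the track;
\item $z\leq b$ and $\heat z\leq b$;
\item $|\nabla z|\geq1/2$ wherever $w\leq1/2$.
\end{enumerate}
Then $w\geq cz$ on $Q$, where $c>0$ depends only on $b$.
\end{lem}

\begin{proof}
Put $\alpha=5b$ and $\psi=\frac12e^{-\alpha b}(e^{\alpha z}-1)$, so that $\psi<1/2$. Suppose $w-\psi$ has a negative minimum on $Q$. At the minimum point $0\leq w<\psi<1/2$. By (1) this is an interior point with $t>0$, so $\heat(w-\psi)\leq0$ there. But (2), (3) and \eqref{evol} give
\[
\heat\psi\leq\tfrac12\alpha e^{\alpha(z-b)}\big(b-\tfrac{\alpha}{4}\big)<0\leq\heat w,
\]
a contradiction. Hence $w\geq\psi\geq\frac12\alpha e^{-\alpha b}z$.
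\end{proof}

\subsection{Rotationally symmetric flows}
We call a smooth closed hypersurface \textbf{admissible} if it has the form $\{r=u(x),\ |x|\leq a\}$, where $u$ is even, is smooth and positive on $(-a,a)$, and vanishes at $\pm a$. Such a hypersurface is embedded and $O(n)\times O(1)$ invariant. We write $\nu_x,\nu_r$ for the axial and radial components of its normal; note that $\nu_r\geq0$. For admissible hypersurfaces MCF reads
\begin{equation}\label{graph}
u_t=\frac{u_{xx}}{1+u_x^2}-\frac{n-1}{u}.
\end{equation}
The next statement, due to Altschuler, Angenent and Giga, is a consequence of Angenent's Sturmian theorem \cite{Ang}.

\begin{thm}[{\cite[Theorems 1.1, 1.2 and 4.3(a)]{AAG}}]\label{sturm}
Let $M_t$, $t\in[0,T]$, be a smooth MCF with $M_0$ admissible. Then every $M_t$ is admissible. The number of critical points of $u(\cdot,t)$ is finite for $t>0$ and is non-increasing in $t$.
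\end{thm}

Finally, consider the catenoid
\[
\Sigma=\{r\geq1,\ |x|=W(r)\},\qquad W(r)=\int_1^r\frac{ds}{\sqrt{s^{2n-2}-1}} .
\]
Since $n\geq3$, the function $W$ increases to a finite limit $d$. The catenoid has bounded curvature and its ends are asymptotic to the distinct hyperplanes $x=\pm d$, so it has a tubular neighborhood of uniform width. The following inequality is standard; computations of this kind appear, for instance, in \cite{TW}.

\begin{lem}\label{distance}
There are $\delta\in(0,1/50)$ and $C_0>0$, depending only on $n$, such that $f=\operatorname{dist}(\cdot,\Sigma)$ is smooth on $\{0<f<2\delta\}$, and along any MCF in this set
\begin{equation}\label{distineq}
\heat f\leq C_0\big(f+|\nabla f|^2\big).
\end{equation}
\end{lem}

\begin{proof}
For small $\delta$ the function $f$ is smooth on this set. The eigenvalues of $D^2f$ are $0$, with unit eigenvector $Df$, and $k_i/(1+k_if)$, where the $k_i$ are the principal curvatures of $\Sigma$ at the nearest point. These are bounded, so we may assume $1+k_if\geq1/2$. Since $\sum k_i=0$,
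\[
|\tr D^2f|=f\sum_i\frac{k_i^2}{1+k_if}\leq C_0f,\qquad
|D^2f(\nu,\nu)|\leq C_0\big(1-\langle\nu,Df\rangle^2\big)=C_0|\nabla f|^2 .
\]
By \eqref{evol}, $\heat f=-\tr D^2f+D^2f(\nu,\nu)$, and the claim follows.
\end{proof}

\section{Construction of the Ancient Solution}\label{construction}

We first fix some constants, all depending only on $n$. With $\delta,C_0$ as in Lemma \ref{distance}, choose
\begin{equation}\label{constants}
\Lambda>\max\{n+2C_0,\ 2/\delta\},\qquad \eps=\frac{1}{2\Lambda}<\frac{\delta}{4},\qquad L=d+\eps .
\end{equation}
Then choose $R_0>1$ with $W(R_0)>d-\eps$ and $K>2$ with $\delta e^{2-K}<\eps/4$, and set $\ell_*=R_0+K$. Our flows will lie in the domain
\[
\Omega=\{|x|<L\}\setminus\{r\geq1,\ |x|\leq W(r)\},
\]
whose boundary consists of $\Sigma$ and the hyperplanes $x=\pm L$. Far from the axis, $\Omega$ consists of two thin layers:
\begin{equation}\label{thin}
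d-\eps<W(r)<|x|<d+\eps\qquad\text{on }\Omega\cap\{r\geq R_0\}.
\end{equation}

\subsection{The old-but-not-ancient approximating flows}
Fix $R>\ell_*$. In the half-plane $x\geq0$, the profile of the boundary of $\Omega\cap\{r<R+1\}$ is a broken curve. It rises along the catenoid to height $R+1$, runs across to $x=L$, and then drops straight to the axis. We approximate it from the inside by a smooth graph which rises on $[0,d]$ and falls afterwards. A close enough approximation gives an admissible hypersurface $M_0\subset\Omega\cap\{r<R+1\}$ such that:
\begin{enumerate}
\item[(i)] The only critical points of its profile function $u_0$ are $0$ and $\pm d$. They are nondegenerate, and $u_0(d)>R$.
\item[(ii)] In $\{r\leq R\}$, the points of $M_0$ with $|x|<d$ are at distance less than $\delta e^{-R}$ from $\Sigma$, and those with $|x|>d$ satisfy $L-|x|<\delta e^{-R}$.
\end{enumerate}

Let $M_t$, $t\in[0,T_{\max})$, be the maximal smooth flow of $M_0$. It is admissible by Theorem \ref{sturm}, and it stays in $\Omega$ because $\partial\Omega$ is minimal. The \textbf{rim radius} $\ell(t)=\max u(\cdot,t)$ is continuous, and it is non-increasing by \eqref{graph}. We work on the time interval
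\[
I=\{t\in[0,T_{\max}):\ \ell(t)\geq\ell_*\}.
\]

For $t\in I$ we have $u(0,t)<1<\ell(t)$, so $u(\cdot,t)$ attains its maximum at a pair of points $\pm\xi(t)$ with $\xi(t)>0$. Together with $0$ these are three critical points, and by Theorem \ref{sturm} there are no others. Thus $u(\cdot,t)$ increases on $[0,\xi(t)]$ and decreases afterwards, and $\xi$ is continuous. We call $M_t\cap\{|x|<\xi(t)\}$ the \textbf{inner sheet}, and the two components of $M_t\cap\{|x|>\xi(t)\}$ the \textbf{outer sheets}. Each outer sheet is a graph over the disc $\{|y|<\ell(t)\}$. The displacement of the sheets from $\partial\Omega$ is measured by
\[
f=\begin{cases}\operatorname{dist}(\cdot,\Sigma)&\text{on the inner sheet,}\\ L-|x|&\text{on the outer sheets.}\end{cases}
\]
Inequality \eqref{distineq} holds wherever $0<f<2\delta$, since on the outer sheets its left side vanishes.

Our first barrier shows that the rim moves quickly.

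\begin{lem}\label{fast}
If $t\leq s$ are in $I$, then $\ell(t)\geq\ell(s)+\Lambda(s-t)-1$.
\end{lem}

\begin{proof}
Consider $q(x,t')=u(x,t')+\Lambda(x-d)^2+\Lambda t'$ on the compact set where $t\leq t'\leq s$, $x\geq0$ and $u\geq R_0$. On this set $x>0$, and $|x-d|<\eps$ by \eqref{thin}; in particular $\Lambda(x-d)^2<1$. As $\ell(t')>R_0+2$, the maximum of $q$ is attained at a point where $u>R_0$. At that point $|u_x|=2\Lambda|x-d|<1$ and $u_{xx}\leq-2\Lambda$. So \eqref{graph} gives $u_t<-\Lambda$, which means that $q$ is strictly decreasing in time there. The maximum is therefore attained at $t'=t$, and
\[
\ell(s)+\Lambda s\leq\max q\leq\ell(t)+1+\Lambda t .\qedhere
\]
\end{proof}

The second barrier gives the main estimate: the sheets hardly move until the rim is near.

\begin{lem}\label{sheets}
For every $s\in I$,
\[
f<\delta e^{\,r+2-\ell(s)}\qquad\text{on }M_s\cap\{r\leq\ell(s)-2\}.
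\]
In particular $u(0,s)>1-\delta>3/4$.
\end{lem}

\begin{proof}
For $t\in[0,s]$ set
\[
\rho(t)=\ell(s)-2+\Lambda(s-t),\qquad \phi=\delta e^{-\rho(t)}\cosh r .
\]
By Lemma \ref{fast}, $R_0<\rho(t)\leq\ell(t)-1$. Hence the compact set
\[
Q=\{(X,t):\ 0\leq t\leq s,\ X\in M_t,\ r\leq\rho(t)\}
\]
avoids the rims $|x|=\xi(t)$, and $f$ is continuous on $Q$. It suffices to show that $f<\phi$ on $Q$.

This holds at $t=0$, where $\rho(0)<R$ and so $f<\delta e^{-R}\leq\phi$ by (ii). It also holds where $r=\rho(t)$, since there $f<2\eps<\delta/2<\phi$ by \eqref{thin} and \eqref{constants}. If it fails somewhere, then at the first time it fails there is a point with $r<\rho(t)$ at which $f-\phi$ attains a spatial maximum equal to zero. At this point $0<f=\phi\leq\delta$, $\nabla f=\nabla\phi$, and $\heat(f-\phi)\geq0$.

Now $\phi_t=\Lambda\phi$ and $|D\phi|\leq\phi$, and the eigenvalues of $D^2\phi$ lie in $[0,\phi]$. So \eqref{evol} and \eqref{distineq} give
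\[
\heat(f-\phi)\leq C_0(\phi+\phi^2)-(\Lambda-n)\phi\leq(2C_0+n-\Lambda)\phi<0,
\]
a contradiction.

For the last claim, the points of $M_s$ with $x=0$ lie on the inner sheet and have $r<1<\ell(s)-2$. They are therefore within distance $\delta$ of $\Sigma\subset\{r\geq1\}$.
\end{proof}

The third barrier shows that the rim does not move too quickly.

\begin{lem}\label{slow}
There is $C_1=C_1(n)$ such that $\ell(t)\leq\ell(s)+C_1(1+s-t)$ whenever $t\leq s$ are in $I$.
\end{lem}

\begin{proof}
Since $\ell(t)-K>1>u(0,t)$, there are points $0<x_-<\xi(t)<x_+$ with $u(x_\pm,t)=\ell(t)-K$. By Lemma \ref{sheets}, $f<\delta e^{2-K}<\eps/4$ at both. As $\Sigma\subset\{|x|<d\}$, this gives $x_-<d+\eps/4$ and $x_+>d+3\eps/4$. So $M_t$ encloses the solid cylinder
\[
\{d+\eps/4\leq x\leq d+3\eps/4,\ r\leq\ell(t)-K\}.
\]
This cylinder contains a sphere of radius $\eps/4$ centered at distance $\ell(t)-K-\eps/4$ from the axis. The sphere shrinks to its center in time $\tau=\eps^2/(32n)<1$. By the avoidance principle, $\ell(s)\geq\ell(t)-K-1$ for $s\in I\cap[t,t+\tau]$. Iterating gives the lemma with $C_1=(K+1)/\tau$.
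\end{proof}

\subsection{Regularity and passage to the limit}
It remains to turn these $C^0$ bounds into smooth ones. The first inequality below is a version of \cite[Theorem 4.3(b)]{AAG}.

\begin{lem}\label{regularity}
Let $\sigma>0$, and suppose that $[s-\sigma,s]\subset I$ and $\ell(s-\sigma)\leq\bar\ell$. There are positive constants $c$ and $A_k$, $k\geq0$, which depend on $n,\sigma,\bar\ell$ but not on $R$ or $s$, such that on $M_s$:
\[
\text{\rm(a) }\ \nu_r\geq cr,\qquad
\text{\rm(b) }\ |\nu_x|\geq c\ \text{ where }r\leq3/4,\qquad
\text{\rm(c) }\ |\nabla^kA|\leq A_k .
\]
\end{lem}

\begin{proof}
Translate time so that the interval is $[0,\sigma]$. On this interval $r\leq\bar\ell$.

(a) Let $\omega$ be a unit vector orthogonal to the axis, and let $h=\langle X,\omega\rangle$. On $Q=\{h\geq0\}$ we have $w=\langle\nu,\omega\rangle=\nu_rh/r\geq0$, with $w=0$ on the axis. The function $z=h-\bar\ell(1-t/\sigma)$ is nonpositive where $t=0$ or $h=0$. It satisfies $z\leq\bar\ell$, $\heat z=\bar\ell/\sigma$ and $|\nabla z|^2=1-w^2$. Lemma \ref{gradient} gives $w\geq ch$ at time $\sigma$. Since $\omega$ is arbitrary, this is (a).

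(b) By Lemma \ref{sheets}, points with $r\leq3/4$ lie on the outer sheets. By symmetry we need only consider the one in $\{x>0\}$. Let $Q$ be its part in $\{r\leq1\}$, and let $w=\nu_x\geq0$. On $Q$ we have $L-\delta<x<L$, again by Lemma \ref{sheets}. The function $z=x-L+\frac18(t/\sigma-r^2)$ is nonpositive where $t=0$ or $r=1$, and
\[
z\leq\tfrac18,\qquad \heat z\leq\tfrac1{8\sigma}+\tfrac n4,\qquad |\nabla z|\geq\sqrt{1-w^2}-\tfrac14 .
\]
So Lemma \ref{gradient} applies. At time $\sigma$ we have $z\geq\frac7{128}-\delta>\frac1{30}$ where $r\leq3/4$, and (b) follows.

(c) Using $\sigma/2$ in place of $\sigma$, we see that (a) and (b) hold with a uniform $c$ at all times in $[\sigma/2,\sigma]$. We apply Theorem \ref{EHthm} on this interval, at a point $p=(x,y)\in M_\sigma$. If $|y|<1/2$, we apply it to the outer sheet containing $p$, in the axial direction, using (b). If $|y|\geq1/2$, we take $\omega=(0,y/|y|)$. Each $M_t\cap\{h>0\}$ is a graph in this direction, and (a) gives $\langle\nu,\omega\rangle\geq ch\geq c/4$ in $B(p,1/4)$.
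\end{proof}

\begin{cor}\label{lifetime}
We have $I=[0,T]$ for some $T<T_{\max}$. Moreover $\ell(T)=\ell_*$, and $T\to\infty$ as $R\to\infty$.
\end{cor}

\begin{proof}
If $I=[0,T_{\max})$, then Lemma \ref{regularity} with $\sigma=T_{\max}/2$ and $\bar\ell=R+1$ bounds $|A|$ up to time $T_{\max}$, which is impossible. So $I=[0,T]$ and $\ell(T)=\ell_*$, by the continuity and monotonicity of $\ell$. Lemma \ref{slow} gives $R<\ell(0)\leq\ell_*+C_1(1+T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $R_i\to\infty$, and translate the corresponding flows in time to obtain flows $M^i_t$, $t\in[-T_i,0]$, with $\ell_i(0)=\ell_*$ and $T_i\to\infty$. By Lemma \ref{slow},
\[
\ell_*\leq\ell_i(t)\leq\ell_*+C_1(1+|t|).
\]
Hence on each compact time interval the bounds of Lemma \ref{regularity}, with $\sigma=1$, hold uniformly for large $i$. Each profile curve consists of four monotone arcs, so its length is at most $2L+4\ell_i(t)$. By the Arzel\`a--Ascoli theorem, a subsequence converges smoothly on compact time intervals to an ancient flow $M_t$, $t\leq0$, of closed, $O(n)\times O(1)$ invariant, immersed hypersurfaces in the slab $\{|x|\leq L\}$. This proves (1).

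By Lemmas \ref{sheets} and \ref{regularity}(b), $M^i_t\cap\{r\leq3/4\}$ consists of two graphs over a disc, with gradients bounded uniformly in $i$. So the limiting profile curve meets the axis only at its endpoints. Elsewhere it satisfies $\nu_r>0$, by Lemma \ref{regularity}(a). It is therefore a graph $r=u(x,t)$, and $M_t$ is admissible and in particular embedded.

Fix $t\leq0$, and let $\xi$ be a subsequential limit of $\xi_i(t)$. Then
\[
u(0,t)\leq1<\ell_*\leq u(\xi,t)=u(-\xi,t),
\]
so $\xi>0$ and $M_t$ is not convex. This proves (2). Finally, $u(\cdot,t)$ is non-decreasing on $[0,\xi]$ and non-increasing afterwards, because it is a limit of functions with this shape. By Theorem \ref{sturm}, applied from an earlier time, it has only finitely many critical points, so it is strictly monotone on both pieces. Its local extrema are thus exactly the two maxima $\pm\xi$ and the minimum $0$. This proves (3).
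\end{proof}

\begin{rem}
The backwards limit of the solution in \cite{MY} is not determined there. For the solution above it can be read off from Lemmas \ref{fast} and \ref{sheets}, which pass to the limit. They give $\ell(t)\geq\ell_*-1+\Lambda|t|$, and hence $f\leq\delta e^{r-\Lambda|t|}$ where $r<\ell(t)-2$. So as $t\to-\infty$ the inner sheet converges to the catenoid $\Sigma$, and the outer sheets converge to the hyperplanes $x=\pm L$, locally uniformly and at an exponential rate.
\end{rem}

\begin{rem}
The argument needs the thickness $\eps$ of the pancakes to be small relative to the neck. It therefore does not give the freedom to vary the thickness and separation which is remarked on in \cite{MY}, and we do not claim that the two constructions produce the same flow.
\end{rem}

\end{document}
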